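# A short proof of the dimension theorem for steep points of Gaussian free fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen bounded the Hausdorff dimension of the set of $f$-steep points of the Gaussian free field on $\mathbb R^\nu$, $\nu\ge2$. We give a short self-contained proof of Chen's theorem for the same class of weights $f$. Regularity comes from one application of Kolmogorov's criterion. The lower bound comes from one two-point estimate and the Cauchy–Schwarz inequality, with no multiscale construction and no limiting measure. The proof also shows that Chen's upper bound for the steep points is always sharp.

## 1. Introduction

### Setting

Fix $\nu\ge2$, and put $Q=[-1,1]^\nu$ and $\gamma=\sqrt{2\nu}$. Let $H=H^1(\mathbb R^\nu)$, with inner product $\langle\phi,\psi\rangle=\int(\nabla\phi\cdot\nabla\psi+\phi\psi)$. The Gaussian free field is the centred Gaussian family $(W(\phi))_{\phi\in H}$ with covariance $\langle\phi,\psi\rangle$.

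With $m=\nu/2-1$ and the modified Bessel functions $I_m,K_m$, put
$$u(r)=\Gamma(\nu/2)(2/r)^mI_m(r),\qquad g(r)=(2\pi)^{-\nu/2}r^{-m}K_m(r),\qquad G=g/u .$$
Let $\sigma_{x,t}$ be the uniform measure of total mass $1/u(t)$ on the sphere with centre $x$ and radius $t\in(0,1]$. The normalised sphere average of the field is
$$\theta_t(x)=W(h_{x,t}),\qquad h_{x,t}=(1-\Delta)^{-1}\sigma_{x,t}.$$

Chen's class $\mathcal C$ [3, Definition 5] consists of the left-continuous functions $f:(0,1]\to\mathbb R$ such that, for some function $L(t)=C\log^\kappa(e/t)$ with $C,\kappa>0$:

- (a) $|f(t)|\sqrt{G(t)}\le L(t)$;
- (b) $f$ has at most $L(t)$ jumps in $[t,1]$;
- (c) on each interval cut out by the jumps, $f$ is continuous and $|f|$ is non-decreasing;
- (d) $\Sigma_t:=\int_t^1f(s)^2|G'(s)|\,ds\to\infty$ as $t\to0$.

Fix $f\in\mathcal C$. Using the continuous version of $\theta$ (Lemma 1), define the Riemann–Stieltjes integral
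$$X_t(x)=-\int_t^1f(s)\,d\theta_s(x).$$
The sets of steep, sub-steep and super-steep points are
$$D=\Big\{x\in Q:\lim_{t\to0}\frac{X_t(x)}{\Sigma_t}=\gamma\Big\},$$
$$D_{\liminf}=\Big\{x\in Q:\liminf_{t\to0}\frac{X_t(x)}{\Sigma_t}\ge\gamma\Big\},\qquad D_{\limsup}=\Big\{x\in Q:\limsup_{t\to0}\frac{X_t(x)}{\Sigma_t}\ge\gamma\Big\}.$$
Thus $D\subset D_{\liminf}\subset D_{\limsup}$. Finally, put
$$\bar c=\limsup_{t\to0}\frac{\Sigma_t}{\log(1/t)},\qquad \underline c=\liminf_{t\to0}\frac{\Sigma_t}{\log(1/t)}.$$
We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

> **Theorem.** For every $f\in\mathcal C$, the following hold almost surely.
>
> (i) If $\bar c>1$, then $D=D_{\liminf}=\emptyset$. If $\bar c\le1$, then
> $$\dim D=\dim D_{\liminf}=\nu(1-\bar c).$$
>
> (ii) If $\underline c>1$, then $D_{\limsup}=\emptyset$. If $\underline c\le1$, then
> $$\nu(1-\bar c)\le\dim D_{\limsup}\le\nu(1-\underline c).$$

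### Previous results

Chen's main theorem [3, Theorem 7] has the same emptiness statements and upper bounds. Its dimension estimates assume $\underline c>0$, and its lower bound for all three sets is $\nu(1-2\bar c+\underline c)$. This is at most $\nu(1-\bar c)$, so the theorem above contains Chen's. I know of no proof of Chen's theorem other than the original one, which builds on [4, 6].

The sharp formula also appears in [3, Proposition 12(iii)], with a sketched proof. The hypothesis there is that some radii $r_n$ satisfy $n/\Sigma_{r_n}\to0$ and $\Sigma_{r_{n+1}}/\Sigma_{r_n}\to1$. Read literally, this always holds: take $\Sigma_{r_n}=n^2$. That conclusion is not drawn in [3], and the independence used in the sketch needs consecutive radii to be well separated, which the hypothesis does not ensure.

For $\nu=2$ and constant $f$, steep points are the thick points studied by Hu, Miller and Peres [6]. Related results go back to Kahane [7], and short treatments of the associated multiplicative chaos are given in [1, 2]. Cipriani and Hazra [5] treat general cut-offs. These thick-point results concern fields whose variance is asymptotic to a multiple of $\log(1/t)$, so they do not cover the class $\mathcal C$.

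### What is new

The main contribution is the simpler proof.

| Step | Proof in [3] | Proof here |
|---|---|---|
| Covariances | Integrals of products of Bessel functions | The explicit potential of a sphere |
| Regularity | Metric entropy, then expected suprema estimated jump by jump | Kolmogorov's criterion and a pathwise integration by parts |
| Upper bounds | Two coverings, a further entropy bound, Borell–TIS | One covering and Doob's inequality |
| Two-point bound | Products of events over the scales $2^{-n^2}$, on lattices | One cut, at radius about $\lvert x-y\rvert^{1+\varepsilon}$ |
| Lower bound | Second moment, energy, Paley–Zygmund, weak compactness, Frostman's lemma | Energy and Cauchy–Schwarz |

Both proofs end with a zero–one law.

The loss in Chen's lower bound comes from discarding the scales near $|x-y|$ to obtain exact independence. With exponential weights a bounded covariance is enough, so this loss does not occur. We therefore obtain a complete proof of the sharp formula for every $f\in\mathcal C$, including the case $\underline c=0$.

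For example, let $\nu=2$, and let $f$ take the values $\sqrt\pi$ and $\sqrt{3\pi/2}$ alternately, switching at the radii $e^{-k!}$. Then $\underline c=1/2$ and $\bar c=3/4$. Chen's Theorem 7 gives the lower bound $0$, whereas $\dim D=1/2$.

Several ingredients are borrowed. The covering argument, and the use of a Lipschitz potential to bound increments, follow [6]. Exponential weights are Kahane's [7], and restricting them to good points follows Berestycki [2]. The Cauchy–Schwarz form of the energy method is taken from the proof of [8, Theorem 4.27].

### Standard tools

We use the following textbook facts [9].

**Kolmogorov's criterion.** A centred Gaussian field $Y$ on a compact box with $\mathbb E(Y(v)-Y(w))^2\le C|v-w|$ has a version that is Hölder continuous of every order less than $1/2$.

**Brownian motion.** Let $B$ be a standard Brownian motion and let $a>0$.

- Almost surely, $B_\tau=o(\tau^{2/3})$ as $\tau\to\infty$.
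- (Doob) $\mathbb P(\sup_\tau e^{aB_\tau-a^2\tau/2}\ge\lambda)\le1/\lambda$ for $\lambda>0$.
- (Cameron–Martin) Under the measure $e^{aB_T-a^2T/2}\,d\mathbb P$, the process $(B_\tau-a\tau)_{\tau\le T}$ is a standard Brownian motion.

The notation $\lesssim$ hides deterministic constants. They may depend on $\nu$, $f$ and fixed auxiliary parameters, but never on points or radii.

## 2. Two estimates on the field

We recall some classical properties of $u$ and $g$ [10]. The functions $u(|z|)$ and $g(|z|)$ solve $\Delta v=v$ away from the origin. The first is smooth on $\mathbb R^\nu$ and at least $1$. The second is positive, and it decays exponentially at infinity together with its gradient. The Wronskian identity $I_m'K_m-I_mK_m'=1/r$ reads
$$-G'(r)=\frac1{\omega\,r^{\nu-1}u(r)^2},\tag{1}$$
where $\omega$ is the area of the unit sphere. Hence, for $0<r\le1$,
$$|G'(r)|\lesssim r^{1-\nu},\qquad r^{2-\nu}\lesssim G(r)\lesssim r^{2-\nu}\log(e/r).\tag{2}$$

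The potential of a sphere is
$$h_{x,t}(z)=u(|z-x|)\,G\big(\max(|z-x|,t)\big).\tag{3}$$
Indeed, the right side is continuous and belongs to $H$. It equals $G(t)u$ inside the sphere and $g$ outside, so $1-\Delta$ annihilates it off the sphere. Across the sphere its radial derivative drops by $u(t)|G'(t)|$, which by (1) is the surface density of $\sigma_{x,t}$. This proves (3).

By (2) and (3), $h_{x,t}$ has Lipschitz constant $\lesssim t^{1-\nu}$. Since $\mathbb E[\theta_s(x)\theta_t(y)]=\int h_{x,s}\,d\sigma_{y,t}$, we obtain
$$\mathbb E[\theta_s(x)\theta_t(x)]=G(\max(s,t)),\tag{4}$$
$$\mathbb E(\theta_t(x)-\theta_t(y))^2=\int(h_{x,t}-h_{y,t})\,d(\sigma_{x,t}-\sigma_{y,t})\lesssim t^{1-\nu}|x-y|.\tag{5}$$
By (4), $\theta_t(x)$ has independent increments as $t$ decreases. So for each fixed $x$, the process $X_t(x)$ is a Wiener integral, and
$$(X_t(x))_{0<t\le1}\ \text{ has the law of }\ (B_{\Sigma_t})_{0<t\le1}.\tag{6}$$

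We need only one consequence of (a)–(c). Writing $\operatorname{TV}$ for total variation, for every $\eta>0$ we have
$$|f(s)|+\operatorname{TV}\big(f;[s,\min(2s,1)]\big)\lesssim s^{\nu/2-1-\eta}.\tag{7}$$
To see this, note that $|f|\lesssim L(s)s^{\nu/2-1}$ on this interval, by (a) and (2). By (b) and (c), $f$ has at most $L(s)$ jumps there and is monotone between them. So the left side of (7) is $\lesssim L(s)^2s^{\nu/2-1}$.

**Lemma 1 (nearby points).** *The field $\theta$ has a continuous version on $Q\times(0,1]$. For this version $X$ is continuous, and for each $\varepsilon>0$, almost surely,*
$$\sup\big\{|X_t(x)-X_t(y)|:\ x,y\in Q,\ |x-y|\le t^{1+\varepsilon}\big\}\longrightarrow0\qquad\text{as }t\to0.$$

*Proof.* Choose $\eta>0$ so small that $(1+\varepsilon)(\frac12-\eta)>\frac12+2\eta$, and let $p=\frac{\nu-1}2+\eta$. Define a field on $Q\times[0,1]$ by $Y(x,t)=t^p\theta_t(x)$ and $Y(x,0)=0$.

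By (5), $\mathbb E(Y(x,t)-Y(y,t))^2\lesssim|x-y|$. For $0\le s<t$ we have $(t^p-s^p)^2\le t^{2p}-s^{2p}\le2p\,t^{2p-1}(t-s)$. So (4) and (2) give
$$\mathbb E(Y(x,t)-Y(x,s))^2=s^{2p}\big(G(s)-G(t)\big)+(t^p-s^p)^2G(t)\lesssim t-s,$$
where the first term is absent if $s=0$.

Kolmogorov's criterion applied to $Y$ gives a continuous version of $\theta$, necessarily unique up to a null set. It also gives a finite random variable $A$ such that
$$|\theta_s(x)-\theta_s(y)|\le A\,s^{-p}|x-y|^{1/2-\eta}\qquad\text{for all }x,y\in Q,\ s\in(0,1].$$

For a continuous function $Z$ on a compact interval $J\subset(0,1]$, integration by parts gives
$$\Big|\int_Jf\,dZ\Big|\le\Big(2\sup_J|f|+\operatorname{TV}(f;J)\Big)\sup_J|Z|.\tag{8}$$
Taking $Z(s)=\theta_s(x)-\theta_t(x)$ on short intervals with endpoint $t$ shows that $X_t(x)$ is continuous in $t$.

Now take $Z(s)=\theta_s(x)-\theta_s(y)$ and cut $[t,1]$ at the points $2^kt$. By (7) and (8),
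$$|X_t(x)-X_t(y)|\lesssim A|x-y|^{1/2-\eta}\sum_{k\ge0}(2^kt)^{-1/2-2\eta}\lesssim A|x-y|^{1/2-\eta}\,t^{-1/2-2\eta}.$$
This gives joint continuity and, by the choice of $\eta$, the stated limit. ∎

Let $R=2\sqrt\nu$ be the diameter of $Q$.

**Lemma 2 (separated points).** *Fix $\varepsilon>0$. For distinct $x,y\in Q$ and $0<t\le\rho\le(|x-y|/R)^{1+\varepsilon}$,*
$$\big|\operatorname{Cov}\big(X_t(x),\,X_t(y)-X_\rho(y)\big)\big|\lesssim1.$$

*Proof.* For any $0<t\le\rho\le1$ we have $X_t(y)-X_\rho(y)=W(\phi^y_{t,\rho})$, where
$$\phi^y_{t,\rho}(z)=u(|z-y|)\int_t^\rho\mathbf 1_{\{s>|z-y|\}}\,f(s)|G'(s)|\,ds.$$
Indeed, the Riemann sums for $X_t(y)-X_\rho(y)$ are the images under $W$ of the functions $\sum_if(s_i)(h_{y,s_i}-h_{y,s_{i+1}})$. The Riemann sums are jointly Gaussian and converge almost surely, hence in $L^2$. So these functions converge in $H$, and by (3) their pointwise limit is $\phi^y_{t,\rho}$.

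Choose $\eta>0$ so small that $(1+\varepsilon)(\frac\nu2-\eta)\ge\frac\nu2+\eta$. By (2) and (7), $|f(s)G'(s)|\lesssim s^{-\nu/2-\eta}$. Therefore, for almost every $z$,
$$|\phi^y_{t,\rho}(z)|+|\nabla\phi^y_{t,\rho}(z)|\lesssim|z-y|^{-\nu/2-\eta}\,\mathbf 1_{\{|z-y|\le\rho\}}.$$

Let $r=|x-y|$. The hypothesis gives $\rho\le r/2$, so $|z-x|\ge r/2$ whenever $|z-y|\le\rho$. The covariance in question is $\langle\phi^x_{t,1},\phi^y_{t,\rho}\rangle$, and
$$|\langle\phi^x_{t,1},\phi^y_{t,\rho}\rangle|\lesssim r^{-\nu/2-\eta}\int_{|w|\le\rho}|w|^{-\nu/2-\eta}\,dw\lesssim r^{-\nu/2-\eta}\rho^{\nu/2-\eta}\lesssim1.\qquad∎$$

## 3. Upper bounds and emptiness

Let $J_n=[e^{-n-1},e^{-n}]$. For an infinite deterministic set $S\subset\mathbb N$, put
$$c_S=\liminf_{n\in S}\frac{\Sigma_{e^{-n}}}n,\qquad D_S=\Big\{x\in Q:\ \limsup_{n\in S}\,\max_{t\in J_n}\frac{X_t(x)}{\Sigma_t}\ge\gamma\Big\}.$$

**Claim.** *Almost surely, $D_S=\emptyset$ if $c_S>1$, and $\dim D_S\le\nu(1-c_S)$ if $c_S\le1$.*

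*Proof.* Let $\alpha\ge0$ satisfy $\alpha>\nu(1-c_S)$. Since $\gamma^2/2=\nu$, we can choose $\varepsilon>0$ and $a\in(0,\gamma)$ with
$$(1+\varepsilon)(\nu-\alpha)<a^2c_S/2.$$
Put $\delta_n=e^{-(1+\varepsilon)(n+1)}$, and divide $Q$ into $O(\delta_n^{-\nu})$ cubes of diameter at most $\delta_n$. Call such a cube *high* if its centre $z$ satisfies $X_t(z)\ge a\Sigma_t$ for some $t\in J_n$.

In that case $aX_t(z)-a^2\Sigma_t/2\ge a^2\Sigma_{e^{-n}}/2$. By (6) and Doob's inequality, a given cube is therefore high with probability at most $\exp(-a^2\Sigma_{e^{-n}}/2)$. If $N_n$ is the number of high cubes at level $n$, then
$$\mathbb E\sum_{n\in S}N_n\delta_n^\alpha\lesssim\sum_{n\in S}\exp\Big((1+\varepsilon)(\nu-\alpha)n-\frac{a^2}2\Sigma_{e^{-n}}\Big)<\infty.$$
So $\sum_{n\in S}N_n\delta_n^\alpha<\infty$ almost surely.

Since $\delta_n\le t^{1+\varepsilon}$ for $t\in J_n$, Lemma 1 shows that almost surely every point of $D_S$ lies in a high cube for infinitely many $n\in S$. For each $k$, the high cubes of levels $n\in S$ with $n\ge k$ thus cover $D_S$. Letting $k\to\infty$ gives $\dim D_S\le\alpha$.

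If $c_S\le1$, let $\alpha$ decrease to $\nu(1-c_S)$ along a sequence. If $c_S>1$, take $\alpha=0$. Then there are only finitely many high cubes with levels in $S$, so $D_S=\emptyset$. ∎

Because $\Sigma$ is monotone, the sequence $\Sigma_{e^{-n}}/n$ has lower limit $\underline c$ and upper limit $\bar c$. We apply the claim twice.

- For $S=\mathbb N$, we have $c_S=\underline c$ and $D_S=D_{\limsup}$.
- For a set $S$ along which $\Sigma_{e^{-n}}/n\to\bar c$, we have $c_S=\bar c$ and $D_S\supset D_{\liminf}\supset D$.

This proves all the upper bounds and emptiness statements of the theorem.

## 4. The lower bound

It remains to show that $\dim D\ge\nu(1-\bar c)$ almost surely. We may assume $\bar c<1$. Fix $0<\alpha<\nu(1-\bar c)$, and choose $\varepsilon>0$ so that
$$\beta:=(1+\varepsilon)(\nu\bar c+\varepsilon)<\nu-\alpha.$$
For $b\in\mathbb N$, define
$$F^b_t=\big\{x\in Q:\ |X_s(x)-\gamma\Sigma_s|\le b(1+\Sigma_s)^{2/3}\ \text{ for all }s\in[t,1]\big\}.$$
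These sets are compact. As $t\downarrow0$ they decrease to a compact set $F^b$, and $F^b\subset D$ by (d). Put
$$M_t(x)=e^{\gamma X_t(x)-\nu\Sigma_t},\qquad\mu_t(dx)=\mathbf 1_{F^b_t}(x)M_t(x)\,dx,\qquad\mathcal E_t=\iint\frac{\mu_t(dx)\,\mu_t(dy)}{|x-y|^\alpha}.$$

**Step 1: mass.** Fix $b$ so large that
$$\mathbb P\big(|B_\tau|\le b(1+\tau)^{2/3}\text{ for all }\tau\ge0\big)\ge\tfrac12 .$$
By (6) and the Cameron–Martin formula, $\mathbb E[\mathbf 1_{F_t^b}(x)M_t(x)]\ge\frac12$ for every $x\in Q$. Hence
$$\mathbb E\,\mu_t(Q)\ge1\qquad\text{for all }t.\tag{9}$$

**Step 2: energy.** For distinct $x,y\in Q$, let $\rho=\max\{t,(|x-y|/R)^{1+\varepsilon}\}\in[t,1]$. If $y\in F^b_t$, then the definitions of $F^b_t$ and $\bar c$ give
$$M_\rho(y)\le\exp\big(\nu\Sigma_\rho+\gamma b(1+\Sigma_\rho)^{2/3}\big)\lesssim\rho^{-\nu\bar c-\varepsilon}\lesssim|x-y|^{-\beta}.$$
Use this bound and then drop both indicators:
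$$\begin{aligned}
\mathbb E\big[\mathbf 1_{F^b_t}(x)\mathbf 1_{F^b_t}(y)M_t(x)M_t(y)\big]
&\lesssim|x-y|^{-\beta}\,\mathbb E\Big[M_t(x)\frac{M_t(y)}{M_\rho(y)}\Big]\\
&=|x-y|^{-\beta}\exp\Big(\gamma^2\operatorname{Cov}\big(X_t(x),X_t(y)-X_\rho(y)\big)\Big).
\end{aligned}$$
The equality holds because $M_t(x)$ and $M_t(y)/M_\rho(y)$ are mean-one exponentials of jointly Gaussian variables. The covariance is zero if $\rho=t$, and is bounded by Lemma 2 otherwise. Since $\alpha+\beta<\nu$,
$$\sup_t\mathbb E\,\mathcal E_t\lesssim\iint_{Q\times Q}|x-y|^{-\alpha-\beta}\,dx\,dy<\infty.\tag{10}$$

**Step 3: Hausdorff content.** For a compact set $F\subset Q$, let
$$\Lambda(F)=\inf\sum_i(\operatorname{diam}U_i)^\alpha,$$
the infimum being over finite covers of $F$ by open balls $U_i$ with rational centres and radii. A compact set of zero $\alpha$-dimensional Hausdorff measure has $\Lambda(F)=0$. So $\Lambda(F)>0$ implies $\dim F\ge\alpha$.

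There are countably many such families of balls. By continuity of $X$, the condition that a given family covers $F^b_t$ defines an event, so $\Lambda(F^b_t)$ is measurable. By compactness, every open cover of $F^b$ also covers $F^b_t$ for small $t$. Therefore $\Lambda(F^b_t)\downarrow\Lambda(F^b)$ as $t\downarrow0$.

Given a cover $(U_i)$ of $F^b_t$, put $d_i=\operatorname{diam}U_i$ and $V_i=U_i\setminus\bigcup_{j<i}U_j$. By Cauchy–Schwarz,
$$\mu_t(Q)^2=\Big(\sum_i\mu_t(V_i)\Big)^2\le\Big(\sum_id_i^\alpha\Big)\Big(\sum_i\frac{\mu_t(V_i)^2}{d_i^\alpha}\Big)\le\Big(\sum_id_i^\alpha\Big)\,\mathcal E_t .$$
Thus $\mu_t(Q)\le\sqrt{\Lambda(F^b_t)\,\mathcal E_t}$. Taking expectations, and using (9) and Cauchy–Schwarz again, we get
$$1\le\mathbb E\,\Lambda(F^b_t)\cdot\mathbb E\,\mathcal E_t .$$
By (10), $\mathbb E\,\Lambda(F^b_t)$ is bounded away from zero. Since $\Lambda(F^b_t)\le\Lambda(Q)<\infty$, bounded convergence gives $\mathbb E\,\Lambda(F^b)>0$. Hence the event
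$$\mathcal A=\{\Lambda(F^{k})>0\text{ for some }k\in\mathbb N\}$$
has positive probability. On $\mathcal A$ we have $\dim D\ge\alpha$.

**Step 4: zero–one law.** Let $(e_j)$ be an orthonormal basis of $H$. Put $\xi_j=W(e_j)$ and $\psi_j(x,t)=\mathbb E[\xi_jX_t(x)]$. Then $|\psi_j(x,t)|\le\sqrt{\Sigma_t}$. Each $\psi_j$ is continuous, because a continuous Gaussian field is continuous in $L^2$.

The continuous field $X^{(n)}=X-\sum_{j\le n}\xi_j\psi_j$ is uncorrelated with $(\xi_1,\dots,\xi_n)$, hence independent of it. Moreover,
$$|X_t(x)-X^{(n)}_t(x)|\le(1+\Sigma_t)^{2/3}\sum_{j\le n}|\xi_j|.$$
This difference is absorbed by increasing $k$ in the definition of $\mathcal A$. So $\mathcal A$ is unchanged when $X$ is replaced by $X^{(n)}$.

It follows that $\mathcal A$ is independent of $(\xi_1,\dots,\xi_n)$ for every $n$. The $\xi_j$ generate the $\sigma$-field of $W$ up to null sets, so $\mathcal A$ is independent of itself. By Step 3, $\mathbb P(\mathcal A)=1$.

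Thus $\dim D\ge\alpha$ almost surely. Letting $\alpha$ increase to $\nu(1-\bar c)$ along a sequence gives $\dim D\ge\nu(1-\bar c)$. Since $D\subset D_{\liminf}\subset D_{\limsup}$, the theorem is proved. ∎
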